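\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ciloc}{C^\infty_{\mathrm{loc}}}
\newcommand{\Cil}{C^\infty_l}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Prescribed curvature and the maximum principle]
{Prescribed curvature on laminations: a short proof of the theorems of Candel
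and Alvarez--Smith}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarez and Smith, extending a theorem of Candel, showed that on a compact
lamination by hyperbolic surfaces one can prescribe any negative curvature by a
unique conformal laminated metric. We give a short proof which does not assume
Candel's theorem. Its main point is that a bounded family of solutions on the
leaves is automatically continuous, by the second derivative test at a point where
its jump is largest.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de prescription de courbure
d'Alvarez et Smith, sans supposer celui de Candel. Le point principal est qu'une
famille born\'ee de solutions sur les feuilles est automatiquement continue, comme
on le voit en un point o\`u son saut est maximal.
\end{abstract}

\maketitle

\section{Introduction}

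\head{Simultaneous uniformization}
A compact \emph{lamination by Riemann surfaces} $(X,\cL)$ is a compact metrizable
space covered by charts of the form $\D\times T$, where $\D$ is the unit disc, in
such a way that the discs $\D\times\{t\}$ fit together holomorphically into Riemann
surfaces, the \emph{leaves}. It is a \emph{lamination by hyperbolic surfaces} if the
universal cover of every leaf is $\D$. Each leaf then carries its Poincar\'e metric,
of curvature $-1$. Candel \cite{Candel}, after work of Verjovsky \cite{Ver}, proved
that these metrics form a \emph{laminated metric}: in the charts they depend
continuously on $t$, together with all their derivatives along the leaves.

\head{Prescription of curvature}
Let $\Cil$ denote the class of functions with this same regularity (see
\S\ref{ss.def}). Our purpose is to give a short proof of the following theorem
\cite{AS}, of which Candel's is the case $\kappa=1$.

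\begin{maintheorem}[Alvarez--Smith]\label{t.main}
Let $(X,\cL)$ be a compact lamination by hyperbolic surfaces. For every function
$\kappa:X\to(0,\infty)$ of class $\Cil$, exactly one conformal laminated metric has
Gaussian curvature $-\kappa$ along the leaves.
\end{maintheorem}

In a holomorphic coordinate $z$, the metric $e^{2w}|dz|^2$ has curvature $-\kappa$ if
and only if
\begin{equation}\label{e.curv}
\Delta w=\kappa e^{2w},
\end{equation}
where $\Delta$ is the Euclidean Laplacian. On a single surface this problem is
classical: see \cite{Berger,KW} for closed surfaces and \cite{AMc,BK} for the disc. On
a lamination one must also compare the solutions on different leaves. The solution at
a point depends on the whole leaf, and leaves through nearby points may move apart
and need not have the same topology.

\head{Earlier proofs}
Alvarez and Smith start from a laminated metric of negative curvature. It is supplied
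either by Candel's theorem, which they reprove, or by an argument of Ghys which uses
harmonic measures and his Gauss--Bonnet theorem \cite{Ghys}. They solve the equation on
the universal covers of the leaves by the continuity method in global H\"older spaces.
Building on work of Lessa \cite{Lessa}, they show that these covers form a compact
family in the Cheeger--Gromov topology. They can then take limits of solutions on whole
covers, and identify the limits by a uniqueness theorem for complete metrics.

For constant $\kappa$, Mu\~niz and Verjovsky \cite{MV} run the Ricci flow from Ghys's
metric, and study its transverse continuity on tubes of universal covers. For
$\kappa=1$ and transversally smooth laminations, Dinh, Nguy\^en and Sibony \cite{DNS}
obtain H\"older continuity, by pushing large discs to nearby leaves and solving a
Beltrami equation.

\head{Automatic continuity}
We compare leaves only inside a single chart. Suppose that a solution has been chosen on
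each leaf, with a uniform bound but with no transverse regularity at all. As $X$ is
compact, the jump of this family, its upper limit minus its lower limit, attains its
maximum $M$ at some point. Taking limits in a chart about that point gives two
solutions $a$, $b$ of \eqref{e.curv} on the same disc, such that $a-b$ has an interior
maximum equal to $M$. At this maximum
\[
0\geq\Delta(a-b)=\kappa e^{2b}(e^{2M}-1),
\]
so there is no jump. The same computation gives uniqueness.

It remains to find a \emph{bounded} family of solutions. For this the Poincar\'e metrics
can serve as a background, although they are not yet known to vary continuously. They
are bounded by Brody's rescaling argument, and a contraction mapping corrects their
curvature by a bounded factor. Thus the proof needs no initial laminated metric of
negative curvature, no convergence of manifolds, no holonomy and no maximum principle
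at infinity. Besides elementary real and complex analysis it uses two linear facts,
stated where they are needed: the interior estimates for Poisson's equation in the
plane, and the basic properties of the heat kernel of a surface.

\head{Origins of the method}
Proving continuity by comparing an upper limit with a lower limit is a standard device
in the theory of viscosity solutions, due to Ishii \cite{Ishii} and to Barles and
Perthame \cite{BP}. The maximum principle on a compact lamination is well known for
functions which are already continuous (see for instance \cite[\S3]{MV}), and the plan
of solving leaf by leaf with uniform bounds is that of \cite{AS}. Our contribution is to
apply the maximum principle to the jump, which we have not seen done for this problem.
The two other steps, Propositions \ref{p.brody} and \ref{p.leaf}, are known, and we
prove them in full.

\head{Structure of the article}
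Section \ref{s.cont} fixes the notation and proves automatic continuity. Section
\ref{s.brody} bounds the Poincar\'e metric. Section \ref{s.presc} solves the equation on
one leaf and concludes the proof of Theorem \ref{t.main}.

\section{Laminations and continuity of bounded solutions}\label{s.cont}

In this section $(X,\cL)$ is any compact lamination by Riemann surfaces, and $d$ is a
distance defining the topology of $X$. We reduce Theorem \ref{t.main} to the existence
of a bounded solution.

\subsection{Laminations and conformal metrics}\label{ss.def}

The charts, or \emph{flow boxes}, identify open subsets of $X$ with products
$\D\times T$, where $T$ is metrizable. The changes of chart are homeomorphisms, locally
of the form $(z,t)\mapsto(\zeta(z,t),\tau(t))$ with $\zeta$ holomorphic in $z$. By
Cauchy's formula, all $z$-derivatives of $\zeta$ are continuous in $(z,t)$. The
\emph{plaques} $\D\times\{t\}$ are the coordinate discs of the leaves. Restricting and
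rescaling a chart, we may write any point of $X$ as $(0,t)$ in an arbitrarily small
flow box.

A function $f$ is \emph{of class $\Cil$} if, in the flow boxes, each $f(\cdot,t)$ is
smooth and $t\mapsto f(\cdot,t)$ is continuous for the topology $\Ciloc$ of locally
uniform convergence of all derivatives. Such a function is continuous.

\head{A reference metric}
Fix $g=\sum_i\chi_i|dz_i|^2$, where $(\chi_i)$ is a continuous partition of unity
subordinate to a finite cover by flow boxes with coordinates $(z_i,t_i)$. In every flow
box, $g=e^{2\gamma}|dz|^2$ with $\gamma$ continuous. We shall never differentiate $g$.

\head{Leafwise metrics}
A \emph{leafwise metric} $h$ is a choice of a smooth conformal metric on each leaf. No
transverse regularity is required, not even measurability. We write
\[
h=e^{2u}g\ \text{ on }X,\qquad h=e^{2w}|dz|^2\ \text{ in a flow box},\qquad
\text{so that }w=u+\gamma.
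\]
We call $h$ \emph{bounded} if $u$ is bounded on $X$, and \emph{laminated} if $w$ is of
class $\Cil$ in every flow box. Since $X$ is compact, laminated metrics are bounded.

\subsection{Automatic continuity}

For solutions of the curvature equation the converse holds.

\begin{theorem}[Automatic continuity]\label{t.cont}
Let $\kappa:X\to(0,\infty)$ be of class $\Cil$. There is at most one bounded leafwise
metric of curvature $-\kappa$, and such a metric is laminated.
\end{theorem}

\subsection{Preliminaries}

We recall the interior estimates for Poisson's equation \cite[Chapters 3, 4 and 6]{GT}.
Let $D'\Subset D$ be discs in $\CC$, and let $w,f\in L^\infty(D)$ satisfy $\Delta w=f$
as distributions. Then
\begin{align}
\|w\|_{C^{1,1/2}(D')}&\leq C\big(\|w\|_{L^\infty(D)}+\|f\|_{L^\infty(D)}\big),
\label{e.first}\\
\|w\|_{C^{m+2,1/2}(D')}&\leq C\big(\|w\|_{L^\infty(D)}+\|f\|_{C^{m,1/2}(D)}\big)
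\qquad(m\geq0).\label{e.higher}
\end{align}
Here $C$ depends only on the discs and on $m$, and $w$ has the regularity on the left
whenever the right-hand side is finite.

\begin{lemma}\label{l.reg}
\begin{enumerate}
\item If $k$ is smooth on $\D$, every locally bounded distributional solution of
$\Delta w=ke^{2w}$ is smooth.
\item Let $k_n\to k$ in $\Ciloc(\D)$, and let $w_n$ be locally uniformly bounded
solutions of $\Delta w_n=k_ne^{2w_n}$. Then a subsequence of $(w_n)$ converges in
$\Ciloc(\D)$ to a solution of $\Delta w=ke^{2w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e.first}, $w$ is locally bounded in $C^{1,1/2}$. A local $C^{m,1/2}$ bound on
$w$ gives one on $ke^{2w}$, hence a local $C^{m+2,1/2}$ bound on $w$ by
\eqref{e.higher}. Induction proves (1). In (2) these bounds are uniform in $n$, and the
Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{t.cont}}

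Let $e^{2u_1}g$ and $e^{2u_2}g$ be bounded leafwise metrics of curvature $-\kappa$,
possibly equal. Set
\[
M=\lim_{\eps\to0}\ \sup\big\{u_1(x)-u_2(y):\ x,y\in X,\ d(x,y)\leq\eps\big\}.
\]
This number is finite, and we claim that $M\leq0$.

Choose $x_n,y_n$ with $d(x_n,y_n)\to0$ and $u_1(x_n)-u_2(y_n)\to M$. As $X$ is compact,
we may assume that both sequences converge to the same point. In a flow box about that
point, write it as $(z_*,t)$, and write
\[
x_n=(z_n,s_n),\qquad y_n=(z_n',t_n),\qquad w_i=u_i+\gamma.
\]
The functions $w_1(\cdot,s_n)$ and $w_2(\cdot,t_n)$ are locally uniformly bounded on
$\D$, because the $u_i$ are bounded and $\gamma$ is continuous. By Lemma \ref{l.reg},
along a subsequence,
\[
w_1(\cdot,s_n)\to a,\qquad w_2(\cdot,t_n)\to b\qquad\text{in }\Ciloc(\D),
\]
where $\Delta a=\kappa(\cdot,t)e^{2a}$ and $\Delta b=\kappa(\cdot,t)e^{2b}$.

For each $z\in\D$, the points $(z,s_n)$ and $(z,t_n)$ both tend to $(z,t)$. The
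continuity of $\gamma$ and the definition of $M$ therefore give
\[
a(z)-b(z)=\lim_{n\to\infty}\big(u_1(z,s_n)-u_2(z,t_n)\big)\leq M.
\]
Since the convergence to $a$ and $b$ is uniform near $z_*$, we also have
\[
a(z_*)-b(z_*)=\lim_{n\to\infty}\big(u_1(x_n)-u_2(y_n)\big)=M.
\]
So the smooth function $a-b$ has a maximum at $z_*$, and
\[
0\geq\Delta(a-b)(z_*)=\kappa(z_*,t)\,e^{2b(z_*)}\big(e^{2M}-1\big).
\]
As $\kappa>0$, the claim follows.

Taking $x=y$ in the definition of $M$ gives $u_1\leq u_2$, and by symmetry $u_1=u_2$.
This proves uniqueness. The inequality $M\leq0$ now says that $u=u_1=u_2$ is uniformly
continuous, so $w=u+\gamma$ is continuous in every flow box. Finally, let $t_n\to t$ in
such a box. By Lemma \ref{l.reg}, every subsequence of $w(\cdot,t_n)$ has a further
subsequence which converges in $\Ciloc$, and by continuity the limit is $w(\cdot,t)$.
Hence $w(\cdot,t_n)\to w(\cdot,t)$ in $\Ciloc$, and the metric is laminated. \qed

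\begin{rem}
The computation takes place in one chart, but the compactness of $X$ is needed to choose
that chart. Let $r(0)=1$ and $r(t)=2$ for $0<t\leq1$. The open subset $\{|z|<r(t)\}$ of
$\CC\times[0,1]$ is laminated by discs, whose Poincar\'e metrics are locally bounded
above and below. Along $t=0$ the function $w$ jumps by
$\log\frac{4-|z|^2}{2(1-|z|^2)}$, and this jump has no maximum.
\end{rem}

\section{Bounds for the Poincar\'e metric}\label{s.brody}

From now on the leaves are hyperbolic. Let $h_P$ be the leafwise metric formed by their
Poincar\'e metrics, so that $\pi^*h_P=4|dz|^2/(1-|z|^2)^2$ for every holomorphic covering
$\pi$ of a leaf by $\D$. The following fact is a well-known application of Brody's
rescaling argument \cite{Brody}; compare \cite{Candel}, \cite[\S2]{DNS} and
\cite[\S2]{AS}.

\begin{proposition}\label{p.brody}
The leafwise metric $h_P$ is bounded.
\end{proposition}

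\begin{proof}
Let $\eps>0$. By continuity of $g$ and compactness of $X$, there are $c>0$ and finitely
many flow boxes of diameter less than $\eps$, in which $g\geq c^2|dz|^2$, and whose
subsets $\{|z|<1/2\}$ cover $X$. On these subsets, the Schwarz--Pick lemma applied to the
inclusion of a plaque in its leaf gives
\[
h_P\leq\frac{4|dz|^2}{(1-|z|^2)^2}\leq 8c^{-2}g.
\]
This is the upper bound. Moreover, a path in a leaf which starts in $\{|z|<1/2\}$ needs
$g$-length at least $c/2$ to leave its plaque. Thus
\begin{equation}\label{e.short}
\text{a path in a leaf of $g$-length less than $c/2$ has $d$-diameter less than $\eps$.}
\end{equation}

For a holomorphic map $f$ from a plane domain to a leaf, let $|f'|$ denote the $g$-length
of the image under $Df$ of a Euclidean unit vector. Write $h_P=e^{2u}g$, and suppose that
$u(x_n)\to-\infty$ for some points $x_n$. Let $\pi_n$ be a holomorphic covering of the
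leaf of $x_n$ by $\D$ with $\pi_n(0)=x_n$, and put $f_n(z)=\pi_n(z/2)$. The continuous
function $(1-|z|)|f_n'(z)|$ attains its maximum on $\overline\D$, say $2R_n$, at a point
$z_n\in\D$, and
\[
2R_n\geq|f_n'(0)|=e^{-u(x_n)}\to\infty.
\]
On the disc $|z-z_n|<(1-|z_n|)/2$ we have $1-|z|>(1-|z_n|)/2$, and hence
$|f_n'(z)|\leq2|f_n'(z_n)|$. So the maps
\[
F_n(z)=f_n\Big(z_n+\frac{z}{|f_n'(z_n)|}\Big),\qquad|z|<R_n,
\]
satisfy $|F_n'|\leq2$ and $|F_n'(0)|=1$. They are equicontinuous for $d$ by
\eqref{e.short}, since $\eps$ was arbitrary. By the Arzel\`a--Ascoli theorem we may assume
that they converge locally uniformly to a continuous map $F:\CC\to X$.

Let $B\subset\CC$ be a disc such that $F(\overline B)$ lies in a flow box. For large $n$,
$F_n(B)$ lies in this box, and in a single plaque because $B$ is connected. Thus
$F_n=(\zeta_n,t_n)$ on $B$, with $\zeta_n$ holomorphic and $t_n$ constant. In the limit,
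$F=(\zeta,t)$ with $\zeta$ holomorphic and $t$ constant, and
$|F_n'|=e^{\gamma\circ F_n}|\zeta_n'|$ tends to $|F'|$ on $B$. As $\CC$ is connected, $F$
is a holomorphic map into one leaf, and $|F'(0)|=1$. Its lift to the universal cover is a
nonconstant holomorphic map $\CC\to\D$, which Liouville's theorem forbids. Hence $u$ is
bounded below.
\end{proof}

\section{Prescription of curvature}\label{s.presc}

\subsection{Laminated metrics of prescribed curvature}

The last ingredient concerns one surface at a time. Existence results of this kind go back
to \cite{AMc,BK}. We need neither uniqueness nor bounds on derivatives.

\begin{proposition}\label{p.leaf}
Let $L$ be a Riemann surface covered by $\D$, with Poincar\'e metric $h_P$. Let $A>0$, and
let $\kappa$ be a smooth function on $L$ with $e^{-2A}\leq\kappa\leq e^{2A}$. There is a
smooth function $v:L\to[-A,A]$ such that $e^{2v}h_P$ has curvature $-\kappa$.
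\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main}]
As $X$ is compact, there is $A>0$ with $e^{-2A}\leq\kappa\leq e^{2A}$ on $X$. Applying
Proposition \ref{p.leaf} to each leaf, we obtain a leafwise metric $h=e^{2v}h_P$ of
curvature $-\kappa$ with $|v|\leq A$. It is bounded by Proposition \ref{p.brody}, hence
laminated by Theorem \ref{t.cont}. Any other conformal laminated metric of curvature
$-\kappa$ is bounded too, so it equals $h$ by the same theorem.
\end{proof}

\begin{rem}
The metric $h$ is complete on every leaf, since $h\geq e^{-2A}h_P$. For $\kappa=1$ one may
take $v=0$, so Candel's theorem already follows from Theorem \ref{t.cont} and Proposition
\ref{p.brody}.
\end{rem}

\subsection{Prescription of curvature on one leaf}

Let $\Delta_L$ be the Laplace--Beltrami operator of $(L,h_P)$. Its heat kernel
$H_\sigma(x,y)$ is nonnegative and symmetric, with $\int_LH_\sigma(x,y)\,dy\leq1$, and for
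$\lambda>0$ the formula
\[
Gf(x)=\int_0^\infty e^{-\lambda\sigma}\int_LH_\sigma(x,y)f(y)\,dy\,d\sigma
\]
gives the inverse of $\lambda-\Delta_L$ on $L^2(L)$; see \cite[Chapters 4, 5 and 7]{Gri}.
The same formula defines a linear operator on $L^\infty(L)$, which satisfies
\begin{equation}\label{e.res}
\|Gf\|_\infty\leq\lambda^{-1}\|f\|_\infty,\qquad
(\lambda-\Delta_L)Gf=f\ \text{ as distributions}.
\end{equation}
The inequality is immediate. The identity holds because, by symmetry and Fubini's theorem,
$\int Gf\cdot(\lambda-\Delta_L)\varphi=\int f\cdot G(\lambda-\Delta_L)\varphi=\int f\varphi$
for every test function $\varphi$.

\begin{proof}[Proof of Proposition \ref{p.leaf}]
We use the classical iteration between a subsolution and a supersolution (see \cite{KW}).
Here these are the constants $-A$ and $A$, and the iteration is a contraction. Put
\[
\lambda=2e^{4A},\qquad\Phi(x,s)=\lambda s+1-\kappa(x)e^{2s}.
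\]
For $x\in L$ and $|s|\leq A$, the bounds on $\kappa$ give
\[
0\leq\partial_s\Phi(x,s)\leq\lambda(1-e^{-8A}),\qquad
-\lambda A\leq\Phi(x,-A)\leq\Phi(x,s)\leq\Phi(x,A)\leq\lambda A.
\]
By \eqref{e.res}, the map $v\mapsto G\big(\Phi(\cdot,v)\big)$ therefore sends the closed
ball of radius $A$ in $L^\infty(L)$ into itself, with Lipschitz constant at most
$1-e^{-8A}<1$. Its fixed point $v$ satisfies $(\lambda-\Delta_L)v=\Phi(\cdot,v)$, that is,
\[
\Delta_Lv=\kappa e^{2v}-1,
\]
as distributions. In a coordinate disc write $h_P=e^{2p}|dz|^2$, so that
$\Delta_L=e^{-2p}\Delta$ and $\Delta p=e^{2p}$. Then $w=v+p$ is a locally bounded solution
of \eqref{e.curv}. It is smooth by Lemma \ref{l.reg}, and $e^{2v}h_P=e^{2w}|dz|^2$ has
curvature $-\kappa$.
\end{proof}

\end{document}
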